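\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\Ac}{\mathcal A}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Lhat}{\widehat{\mathcal L}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\kk}{\Bbbk}
\newcommand{\af}{\mathfrak a}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\QMod}{\operatorname{QMod}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Mt}{\widetilde M}
\newcommand{\eps}{\varepsilon}

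\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}{Corollary}[introthm]

\title{Noether--Lefschetz modularity in integral cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The loci of principally polarized abelian varieties of dimension $g$ that receive a degree $d$ homomorphism from an elliptic curve are known to have a modular generating series in the rational cohomology of $\Ac_g$. We prove modularity in integral cohomology, torsion included, at every prime $p\geq5$ such that $p>g$ or $p-1\nmid 2g-2$. At the other primes $p\geq 5$ the series is quasimodular, but it need not be modular: the first failure at $p$ occurs exactly in genus $p$, and our condition is necessary whenever $g<p(p+1)/2$. An explicit multiple of the series is modular over $\ZZ$.
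\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Abelian varieties and integral modular forms}
Fix $g\geq2$. The moduli stack $\Ac_g$ of principally polarized complex abelian varieties is the orbifold quotient of the Siegel space $\mathfrak H_g$ by $\Sp_{2g}(\ZZ)$. Its cohomology, with any coefficients, is therefore the group cohomology of $\Sp_{2g}(\ZZ)$. We write $\EE_g$ for the Hodge bundle and $\lambda_i\in H^{2i}(\Ac_g,\ZZ)$ for its Chern classes.

Let $E_k=1+O(q)$ be the Eisenstein series of weight $k$. Denote by
$$
\Mod_k\subset\QMod_k\subset\ZZ[[q]]
$$
the groups of elements of weight $k$ in $\QQ[E_4,E_6]$ and in $\QQ[E_2,E_4,E_6]$ whose Fourier coefficients are integers. They are saturated subgroups of finite rank. Hence, for any abelian group $H$,
$$
H\otimes\Mod_k\subset H\otimes\QMod_k\subset H[[q]]\,.
$$
The elements of these two subgroups are the \emph{modular} and the \emph{quasimodular forms of weight $k$ with values in $H$}. Each condition is a system of integral linear relations between the coefficients of a series, so it can be checked after localizing $H$ at one prime at a time.

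\subsection{The Noether--Lefschetz series}
Let $\NL_{g,d}$ be the moduli stack of homomorphisms $f$ from an elliptic curve to a principally polarized abelian variety of dimension $g$, such that the pullback of the polarization has degree $d\geq1$. It is smooth, and its map to $\Ac_g$ is proper and representable. So it has an integral class $[\NL_{g,d}]\in H^{2g-2}(\Ac_g,\ZZ)$. Put
$$
\Theta_{\NL}=\frac{(-1)^g}{24}\lambda_{g-1}+\sum_{d\geq1}[\NL_{g,d}]\,q^d\,.
$$
This series is defined over $\ZZ[1/6]$, and $24\,\Theta_{\NL}$ is defined over $\ZZ$.

Greer--Lian \cite{GL} and Iribar L\'opez \cite{IL} conjectured that $\Theta_{\NL}$ is modular of weight $2g$ in the rational Chow group. Its modularity in $H^{2g-2}(\Ac_g,\QQ)$ is the main theorem of Garc\'ia, Greer and Iribar L\'opez \cite{GGI}. It was also proved by Yao \cite{Yao} and, as reported in these papers, by Cheek, Tamura and Xia. All three proofs go through the differential forms of Kudla and Millson \cite{KM}, which do not see torsion. Our main result is an integral form of that theorem. Define
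$$
N_g=6\prod_{\substack{5\leq p\leq g\ \text{prime}\\ p-1\,\mid\,2g-2}}p\,,\qquad w_g=\text{denominator of }\frac{B_{2g-2}}{4g-4}\,.
$$

\begin{introthm}\label{thm:main}
Let $g\geq2$.
\begin{itemize}
\item[(a)] $\Theta_{\NL}$ is a modular form of weight $2g$ with values in $H^{2g-2}(\Ac_g,\ZZ[1/N_g])$.
\item[(b)] $\Theta_{\NL}$ is a quasimodular form of weight $2g$ with values in $H^{2g-2}(\Ac_g,\ZZ[1/6])$.
\item[(c)] $24^2w_g\,\Theta_{\NL}$ is a modular form of weight $2g$ with values in $H^{2g-2}(\Ac_g,\ZZ)$.
\end{itemize}
\end{introthm}

For example, $N_g=6$ whenever $g-1$ is prime. The rational theorem follows from either (a) or (c), and it is not used in the proof.

\subsection{The exceptional primes}
One might expect (a) to hold over $\ZZ[1/6]$ in every genus. This is false.

\begin{introthm}\label{thm:failure}
Let $p\geq5$ be a prime with $p-1\mid 2g-2$. Suppose that
$$
p^j\leq g<p^j(p+1)/2\quad\text{for some } j\geq1\,.
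$$
Then $\Theta_{\NL}$ is not a modular form of weight $2g$ with values in $H^{2g-2}(\Ac_g,\ZZ_{(p)})$.
\end{introthm}

\begin{introcor}\label{cor:sharp}
Let $p\geq5$ be prime and $2\leq g<p(p+1)/2$. Then $\Theta_{\NL}$ is modular of weight $2g$ in $H^{2g-2}(\Ac_g,\ZZ_{(p)})$ if and only if $p\nmid N_g$. The smallest genus in which modularity fails at $p$ is $g=p$.
\end{introcor}

In particular, there is no integer $N$ such that the Chow-valued conjecture holds over $\ZZ[1/N]$ for all $g$. We do not prove the conjecture in the rational Chow group. We also leave open whether $\Theta_{\NL}$ is modular at a prime $p\geq5$ when $p-1\mid2g-2$ and $p^j(p+1)/2\leq g<p^{j+1}$ for some $j\geq1$. The first such case is $(g,p)=(15,5)$. The powers of $2$ and $3$ in Theorem \ref{thm:main}(c) are not claimed to be optimal.

\subsection{The product locus}
When $g=2,3,4,5,7$, there are no cusp forms of weight $2g$, and $[\NL_{g,1}]=[\Ac_1\times\Ac_{g-1}]$ is rationally a multiple of $\lambda_{g-1}$. Theorems \ref{thm:main} and \ref{thm:failure} determine the order of the difference away from $2$ and $3$.

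\begin{introcor}\label{cor:low}
In cohomology with coefficients in $\ZZ[1/6]$, we have
$$
[\NL_{2,1}]=10\lambda_1\,,\quad[\NL_{3,1}]=21\lambda_2\,,\quad[\NL_{4,1}]=20\lambda_3\,,\quad[\NL_{6,2}]+24[\NL_{6,1}]=8190\lambda_5\,.
$$
The class $[\NL_{5,1}]-11\lambda_4$ has order exactly $5$, and $[\NL_{7,1}]-\lambda_6$ has order exactly $35$.
\end{introcor}

\subsection{The method}
Kallal and Venkatesh have announced an algebraic version of Kudla--Millson theory which allows torsion coefficients \cite{KV}. It uses the equivariant coherent cohomology of non-ample line bundles on powers of an elliptic curve, and Fourier expansions of such classes on the Tate curve are constructed in \cite{Kal}. We take this idea as our starting point, and prove directly the case that we need.

Kudla--Millson theory gives a class on the open stack $\Ac_1\times\Ac_g$. To reach $\Ac_g$, the class must be extended over the cusp of $\Ac_1$, and this is where the exceptional primes arise. Rationally, the extension is done by estimates on currents in \cite{GGI}, and by capping cycles in the manner of Funke--Millson \cite{FM} in \cite{Yao}. We show that near the cusp the class depends only on the formal completion of the line bundle at the origin. This completion has an additional symmetry, which lets us cap the cusp with the classifying space of a Baumslag--Solitar group. The weight argument involved is in the spirit of Sullivan's argument for the Euler class \cite{Sul}. Dilations of the unipotent radical are also used in \cite{Yao}.

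\subsection{Organization of the paper}
In \S\ref{sec:notation} we express the cycles by Thom classes and set up a way of gluing cohomology classes. Theorem \ref{thm:main} is proved in \S\ref{sec:proof}. In \S\ref{sec:finite} we restrict $\Theta_{\NL}$ to finite groups of automorphisms and prove Theorem \ref{thm:failure} and its corollaries.

\section{Notation and first remarks}\label{sec:notation}

Throughout, $n=2g$, $G=\Sp_{2g}(\ZZ)$, $\Gamma=\SL_2(\ZZ)\times G$ and $H=H^{n-2}(\Ac_g,\ZZ)$.

\subsection{The lattice of homomorphisms}
Let $\Lambda=\ZZ^g\oplus\ZZ^g$, with the symplectic form $\langle(a',a''),(b',b'')\rangle=a'\cdot b''-a''\cdot b'$. A point $Z\in\mathfrak H_g$ gives an isomorphism $\pi_Z:\Lambda_\RR\to\mathbb C^g$, $(a',a'')\mapsto Za'+a''$, and hence a complex structure $J_Z$ on $\Lambda_\RR$. The form $\langle J_Zb,b\rangle$ is positive definite. Set
$$
V=\Lambda\oplus\Lambda\,,\qquad Q(a,b)=\langle a,b\rangle\,,\qquad W=\Lambda\oplus0\,.
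$$
The bilinear form of $Q$ is unimodular, and $W$ is isotropic of rank $n$. Fix a basis $e_1,\dots,e_n$ of $W$ and the dual basis $e_1^*,\dots,e_n^*$ of $0\oplus\Lambda$. The group $\Gamma$ acts on $V$ by isometries. Here $G$ acts diagonally, and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ acts by $T(a,b)=(a+b,b)$.

Let $\FF=\EE_1^\vee\otimes\EE_g^\vee$ on $\mathfrak H_1\times\mathfrak H_g$. We use the following description from \cite[\S2.2]{GGI}; see also \cite{GL}. The formula
$$
s_\ell(z,Z)=z\,\pi_Z(b)-\pi_Z(a)\,,\qquad\ell=(a,b)\,,
$$
defines a $\Gamma$-equivariant surjection $s:V_\RR\to\FF$ of real vector bundles. If $Q(\ell)=d>0$, then $s_\ell$ is transverse to the zero section, and
\begin{equation}\label{eq:NL}
\NL_{g,d}=\Big[\coprod_{Q(\ell)=d}s_\ell^{-1}(0)\Big/\Gamma\Big]\,.
\end{equation}
The kernel of $s$ at $(x+iy,Z)$ is
\begin{equation}\label{eq:Vplus}
V^+=\{(xb+yJ_Zb,\,b):b\in\Lambda_\RR\}\,,\qquad Q|_{V^+}=y\langle J_Zb,b\rangle\,.
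\end{equation}
The restriction $s:W_\RR\to\FF$ is an isomorphism which does not depend on $z$. It therefore extends over the cusp $i\infty$, for the usual extension of $\EE_1$.

\subsection{Thom classes}\label{s:thom}
Let $C^\circ=\Gamma(3)\backslash\mathfrak H_1$, and let $C$ be its compactification. The map $C^\circ\to\Ac_1$ has degree $24$, and $\EE_1$ has degree $1$ on $C$. We describe all constructions at the cusp $i\infty$, and transport them to the other cusps by elements of $\SL_2(\ZZ)$.

The group $G$ has a classifying space with finite skeleta \cite{BS}. Choose a finite complex $B$ with an $(n+2)$-connected map to the homotopy quotient of $\mathfrak H_g$ by $G$. Then $\pi_1(B)=G$, and $H^{n-2}(B,R)=H\otimes R$ for every torsion-free group $R$. Let $D\subset C$ be the disk $y>y_0$ about the cusp, and put
$$
U_0=C^\circ\times B\,,\qquad U_\infty=D\times B\,,\qquad U_1=U_0\cap U_\infty\,.
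$$
The fundamental groups are $\Gamma(3)\times G$, $G$ and $P:=\langle T^3\rangle\times G$. Since $B$ is compact, there is $\mu>0$ such that
\begin{equation}\label{eq:systole}
\langle J_Zb,b\rangle\geq\mu\qquad\text{for all } b\in\Lambda\smallsetminus\{0\}\text{ and all }Z\text{ over }B\,.
\end{equation}

We say that a singular cochain is supported on a closed set if it vanishes on the simplices which miss that set. Fix a Thom cocycle for $\FF$ over $C\times B$, supported on the zero section. Pull it back by $s$ to a cocycle $c$ on the flat bundle $V_\RR$ over $U_0$, and to a cocycle $c_\infty$ on $W_\RR$ over $U_\infty$. For $d>0$, the sum
\begin{equation}\label{eq:cocycle}
\sum_{Q(\ell)=d}\ell^*c
\end{equation}
is finite on each simplex and defines a cocycle on $U_0$. It vanishes for $y>d/\mu$, by \eqref{eq:Vplus} and \eqref{eq:systole}, so it gives a class $[\NL_d^+]\in H^n(C\times B,\ZZ)$. By \eqref{eq:NL} and transversality, this is the cycle class of $\NL_{g,d}\times_{\Ac_1}C^\circ$. Thus
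\begin{equation}\label{eq:slant}
\Theta^+:=c_g(\FF)+\sum_{d\geq1}[\NL_d^+]\,q^d\qquad\text{satisfies}\qquad\Theta^+/[C]=24\,\Theta_{\NL}\,,
\end{equation}
where $/$ is the slant product.

\subsection{Pointed complexes}
Let $N$ be a complex of local systems on a space $U$, in nonnegative degrees. Let $\Hc(U,N)$ be the groupoid whose objects are the singular $n$-cocycles with values in $N$. A morphism $z\to z'$ is a cochain $h$ with $dh=z'-z$, taken modulo coboundaries. A quasi-isomorphism of coefficients induces an equivalence of groupoids.

Suppose that a space is the union of two open sets, or of two subcomplexes. An object on each piece, together with an isomorphism on the intersection, is a cocycle of the Mayer--Vietoris complex. Such data therefore \emph{glue} to a cohomology class of degree $n$ on the union, and isomorphic data give the same class.

\begin{definition}
Let $\Pi$ be a group and $N$ a complex of $\Pi$-modules in nonnegative degrees. A \emph{pointed complex} with values in $N$ consists of
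\begin{itemize}
\item a complex $K$ of $\Pi$-modules in nonnegative degrees, with $H^i(K)=0$ for $i<n$;
\item an invariant class $\xi\in H^n(K)$;
\item an equivariant chain map $\eps:K\to N$.
\end{itemize}
A morphism is an equivariant chain map compatible with $\xi$ and $\eps$.
\end{definition}

\begin{lemma}\label{lem:pointed}
Let $U$ be connected, with a homomorphism $\pi_1(U)\to\Pi$. A pointed complex $K$ determines an object $[K]$ of $\Hc(U,N)$, up to a preferred isomorphism. A morphism $K\to K'$ determines an isomorphism $[K]\to[K']$. These isomorphisms are compatible with composition, with pullback in $U$, and with maps of $N$.
\end{lemma}
\begin{proof}
We have $H^{n-1}(U,K)=0$ and $H^n(U,K)=H^n(K)^{\pi_1(U)}$. Choose a cocycle $z\in C^n(U,K)$ representing $\xi$, and set $[K]=\eps(z)$. Given $f:K\to K'$ and a choice $z'$ for $K'$, write $z'-f(z)=dh$. The cochain $h$ is unique up to a coboundary, and $\eps(h)$ is the required isomorphism. All the compatibilities follow from this uniqueness.
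\end{proof}

We compute sheaf cohomology, with or without supports, by Godement resolutions. Pullbacks and the maps which forget supports are then strictly functorial. For a rigidified line bundle on a pointed $R$-scheme, $\eps$ will always be restriction to the origin. It takes values in the Godement resolution of $R$, which we identify with $R$ by the equivalence of groupoids above. We do the same on other affine schemes.

For a lattice $L$ acting on a complex $K$, we compute $\RG(L,K)$ by homogeneous cochains. Projection to the $0$-cochains is a chain map $\RG(L,K)\to K$, through which $\eps$ will factor.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix a prime $p$ and put $\kk=\ZZ_{(p)}$. We first attach a cohomology class to an auxiliary elliptic curve. We then state three propositions about it and deduce the theorem. The propositions are proved in \S\S\ref{s:cap}--\ref{s:sigma}.

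\subsection{The theta class of an elliptic curve}\label{s:class}
Let $R$ be a flat $\kk$-algebra, $E/R$ an elliptic curve, and $\omega$ a basis of its invariant differentials. Let $\Pc$ be the line bundle on $E\times E$ of the divisor $\{u+v=0\}-\{u=0\}-\{v=0\}$, rigidified at the origin. For a lattice $L$ with a quadratic form $Q'=\sum_{i\leq j}c_{ij}m_im_j$, where $c_{ij}\in\ZZ$, put
$$
\Lc_{Q'}=\bigotimes_{i\leq j}\operatorname{pr}_{ij}^*\Pc^{\otimes c_{ij}}\quad\text{on } L\otimes E\,.
$$
The bundle $\Pc$ is symmetric and biadditive. So for every map of lattices $f$ there is an isomorphism of rigidified bundles $f^*\Lc_{Q'}\cong\Lc_{Q'\circ f}$, which is necessarily unique.

Set $A=V\otimes E$, $A_W=W\otimes E$ and $\Lc=\Lc_Q$. Then $\Gamma$ acts on $(A,\Lc)$, and $\Lc|_{A_W}$ is canonically trivial. In our basis, $A=(E\times E)^n$, and $\Lc=\Pc^{\boxtimes n}$ is a Poincar\'e bundle of $A_W$. On each geometric fiber, the cohomology of a Poincar\'e bundle is one-dimensional and lies in degree $n$, while a nontrivial bundle in $\operatorname{Pic}^0$ is acyclic \cite[\S\S8, 13]{Mum}. Hence $\RG(A,\Lc)$ has cohomology only in degree $n$, where it is an invertible $R$-module, and
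$$
\RG_{A_W}(A,\Lc)\longrightarrow\RG(A,\Lc)
$$
is a quasi-isomorphism.

The only nonzero local cohomology sheaf of $\Lc$ along $A_W$ is in degree $n$. The part of it killed by the ideal of $A_W$ is
$$
\Lc|_{A_W}\otimes\det(V/W)\otimes(\Lie E)^{\otimes n}\,.
$$
It is trivialized by $\omega$ and an orientation of $V/W$, which we fix in \S\ref{s:fourier}. This gives a class
$$
\xi\in H^n_{A_W}(A,\Lc)=H^n(A,\Lc)\,,
$$
invariant under $T$ and $G$. The group $\Gamma$ acts on $H^n(A,\Lc)$ by a character, and the conjugates of $T$ generate $\SL_2(\ZZ)$. So $\xi$ is invariant under $\Gamma$.

Choose a formal parameter on $E$ whose differential at the origin is $\omega$. The completion of $A$ at the origin has ring $R[[u,v]]$, where $u=(u_1,\dots,u_n)$ and $v=(v_1,\dots,v_n)$, and $A_W$ is cut out by $\af=(v_1,\dots,v_n)$. Let $\Lhat$ be the completion of $\Lc$. We get morphisms of pointed complexes for $P$,
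\begin{equation}\label{eq:local}
\RG(A,\Lc)\longleftarrow\RG_{A_W}(A,\Lc)\longrightarrow\RG_\af(\Lhat)\,.
\end{equation}
In the last term, $\xi$ is the class of $\tau_0/(v_1\cdots v_n)$, for any $\tau_0\in\Lhat$ which restricts to $1$ on $A_W$.

The larger group $\mathrm O(V\otimes\kk)$ acts on $\Lhat$. Given $\gamma$ in it, choose $m$ prime to $p$ with $m\gamma$ integral. Both $m\gamma$ and $m$ define maps $(A,\Lc^{\otimes m^2})\to(A,\Lc)$ which are isomorphisms on completions, and $\gamma$ acts by $(m\gamma)\circ m^{-1}$. This is independent of $m$ and defines an action, by the uniqueness of rigidified isomorphisms.

\begin{definition}
A \emph{theta trivialization} is a generator $\tau$ of $\Lhat$ which is invariant under $\mathrm O(V\otimes\kk)$ and restricts to $1$ on $A_W$.
\end{definition}

Multiplication by a theta trivialization is a morphism of pointed complexes
\begin{equation}\label{eq:tau}
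\RG_\af(R[[v]])\longrightarrow\RG_\af(\Lhat)\,,
\end{equation}
where the source is pointed by $1/(v_1\cdots v_n)$. Since $T$ acts trivially on $R[[v]]$, the source defines an object on $U_\infty$. Glue it to the object $[\RG(A,\Lc)]$ on $U_0$, using the isomorphism on $U_1$ given by \eqref{eq:local} and \eqref{eq:tau}. We obtain
$$
\Theta^+(E,\omega,\tau)\in H^n(C\times B,R)\,,\qquad\Theta(E,\omega,\tau):=\Theta^+(E,\omega,\tau)/[C]\in H\otimes R\,.
$$
These classes do not depend on $y_0$ and commute with base change. They have \emph{weight $n$}: replacing $\omega$ by $\nu\omega$, for $\nu\in R^\times$, multiplies $\xi$ and hence the classes by $\nu^{-n}$.

A theta trivialization need not exist. The first proposition shows that a multiple of $\Theta$ can be defined without one.

\begin{proposition}\label{prop:cap}
Let $r>1$ be prime to $p$. There are classes $\Phi_r(E,\omega)\in H\otimes R$ of weight $n$, defined for all $(R,E,\omega)$ as above and compatible with base change, such that
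$$
\Phi_r(E,\omega)=(r^{n-2}-1)\,\Theta(E,\omega,\tau)
$$
for every theta trivialization $\tau$.
\end{proposition}

\begin{proposition}\label{prop:tate}
The Tate curve $\mathbb G_m/q^\ZZ$ over $\kk((q))$ has a theta trivialization $\tau$ for which
$$
\Theta(\mathbb G_m/q^\ZZ,\,dX/X,\,\tau)=24\,\Theta_{\NL}\,.
$$
\end{proposition}

Let $M^!_n\subset\kk((q))$ be the module of modular forms of weight $n$ over $\kk$ with a pole allowed at the cusp. Put $M_k=\Mod_k\otimes\kk$ and $\Mt_k=\QMod_k\otimes\kk$.

\begin{proposition}\label{prop:quasi}
If $p\geq5$, then $\Theta_{\NL}$ is the $q$-expansion of an element of $H\otimes(M_n^!+\Mt_n)$. If moreover $p=n-1$, it is the $q$-expansion of an element of $H\otimes M^!_n$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $n\geq4$, there is $F\in\Mod_n$ with constant term $1$. Let $N$ be the $\kk$-span of the forms $Fj^k$ for $k\geq1$, where $j$ is the modular invariant. Taking principal parts maps $N$ isomorphically onto $q^{-1}\kk[q^{-1}]$. Therefore
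$$
M_n^!=M_n\oplus N\,,\qquad M_n^!+\Mt_n=\Mt_n\oplus N\,.
$$
After tensoring with $H$, an element whose $q$-expansion has no principal part lies in the first summand. So Proposition \ref{prop:quasi} proves (b), and it proves modularity at $p=2g-1$ when this is a prime $\geq5$.

For $p\geq5$, the universal pair $(E,\omega)$ is defined over the graded ring $\kk[E_4,E_6,\Delta^{-1}]$. The value of $\Phi_r$ on it lies in $H\otimes M_n^!$. Specializing to the Tate curve, we get
\begin{equation}\label{eq:multiple}
(r^{n-2}-1)\cdot24\,\Theta_{\NL}\in H\otimes M_n\,.
\end{equation}
If $p-1\nmid n-2$, then $r^{n-2}-1$ is a unit when $r$ is a primitive root modulo $p$. If $p-1\mid n-2$ and $p>g$, then $p=2g-1$. This proves (a).

For $p=2$ or $3$, add a point of exact order $3$ or $2$, respectively. The resulting moduli problem is represented by $\kk[a_1,a_3,\Delta^{-1}]$ or $\kk[a_2,a_4,\Delta^{-1}]$, and it is finite \'etale of degree $8$ or $3$ over the moduli stack of pairs $(E,\omega)$. Evaluate $\Phi_r$ on the universal curve and take the trace to level one. This gives \eqref{eq:multiple} with an extra factor $8$ or $3$. Finally, for every prime $p$, the least $p$-adic valuation of $r^{n-2}-1$ over all $r$ prime to $p$ is the valuation of $w_g$ \cite[\S2]{Adams}. This proves (c).
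\end{proof}

\subsection{Capping the cusps}\label{s:cap}
In this section, we prove Proposition \ref{prop:cap}. Consider the element $t(a,b)=(ra,r^{-1}b)$ of $\mathrm O(V\otimes\kk)$. It commutes with $G$, it preserves $\af$, and
$$
tTt^{-1}=T^{r^2}\,,\qquad t\xi=r^{-n}\xi\quad\text{in }H^n_\af(\Lhat)\,.
$$
The second equation holds because $t$ has determinant $r^{-n}$ on $(V/W)\otimes\kk$.

Let $\overline D$ be the closed disk at the cusp and $S$ its boundary. Let $S'\subset D'$ be the mapping tori of the $r^2$-th power map on $S\subset\overline D$. Then
$$
\pi_1(S')=\langle T_0,t\mid tT_0t^{-1}=T_0^{r^2}\rangle\,,\qquad\pi_1(D')=\langle t\rangle\,,
$$
and we let $T_0$ act as $T^3$. Let $C_0$ be the complement in $C$ of the open disks at the cusps. Attaching $S'$, respectively $D'$, along each boundary circle of $C_0$ gives spaces $C'\subset C''$. The space $C''$ also contains $C$. Let $\chi$ be the local system of free $\kk$-modules of rank one on $C''$ which is trivial on $C$ and on which each $t$ acts by $r^{-n}$.

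The infinite cyclic cover of the pair $(D',S')$ has homology only in degree $2$. That group is $\ZZ[1/r]$, the normal closure of $T_0$, and $t$ acts on it by $r^2$. Taking coinvariants,
$$
H_2(D',S';\chi)=\kk/(r^{2-n}-1)\,.
$$
By excision, $r^{n-2}-1$ kills $H_2(C'',C';\chi)$. We can therefore fix $\beta\in H_2(C';\chi)$ whose image in $H_2(C'';\chi)$ is $(r^{n-2}-1)[C]$. This choice does not involve $E$.

Now $\RG_\af(\Lhat)\otimes\chi^{-1}$ is a pointed complex for $\pi_1(S')\times G$, with values in $R\otimes\chi^{-1}$. Using \eqref{eq:local}, glue its object on $S'\times B$ to the object $[\RG(A,\Lc)]$ on $C_0\times B$. This gives a class in $H^n(C'\times B,R\otimes\chi^{-1})$. Define $\Phi_r(E,\omega)$ to be its slant product with $\beta$. It has weight $n$ and commutes with base change.

If $\tau$ is a theta trivialization, then \eqref{eq:tau} is also equivariant for $t$. The pointed complex $\RG_\af(R[[v]])\otimes\chi^{-1}$ is defined on $D'\times B$, so it extends our class to $C''\times B$. The restriction of this extension to $C\times B$ is $\Theta^+(E,\omega,\tau)$. Taking the slant product of the extension with the image of $\beta$ proves the proposition. \qed

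\begin{remark}
For $g=1$ the factor $r^{n-2}-1$ is zero. This agrees with the fact that $24\,\Theta_{\NL}=-E_2$ in that case.
\end{remark}

\subsection{The Tate curve}\label{s:tate}
Here and in \S\ref{s:fourier}, $R=\kk((q))$ and $E$ is the Tate curve. We identify $V$ with the character lattice of $V\otimes\mathbb G_m$ by the bilinear form, and write $X^\ell$ for the character of $\ell=(a,b)$. Put $X_i=X^{e_i^*}$ and $Y_i=X^{e_i}$, so that $W\otimes\mathbb G_m=\{Y=1\}$. Define rings $\Ec\subset\Ec'$ of series $\sum_\ell f_\ell X^\ell$, with $f_\ell\in R$, by the conditions
$$
\Ec:\ \ \ord_qf_\ell-\rho|\ell|\to\infty\,,\qquad\qquad\Ec':\ \ \ord_qf_\ell-\rho|b|\to\infty\,,
$$
as $\ell\to\infty$, for every $\rho>0$. We call the elements of $\Ec$ \emph{entire}. The formula
\begin{equation}\label{eq:star}
(m*f)(X)=q^{Q(m)}X^mf(q^mX)\,,\qquad\text{that is,}\qquad m*q^{Q(\ell)}X^\ell=q^{Q(\ell+m)}X^{\ell+m}\,,
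\end{equation}
defines actions of $V$ on $\Ec$ and of $W$ on $\Ec'$. On the subring $\ZZ[W]=\ZZ[Y_1^{\pm1},\dots,Y_n^{\pm1}]$, the group $W$ acts by multiplication.

\begin{lemma}\label{lem:entire}
The groups $H^i(V,\Ec)$ and $H^i(W,\Ec')$ vanish for $i<n$, and the restriction map $H^n(V,\Ec)\to H^n(W,\Ec')$ is injective.
\end{lemma}
\begin{proof}
The cohomology of $W$ is the Koszul cohomology of the operators $e_i-1$. On terms of degree $k$ in $X_i$, the element $e_i$ acts as multiplication by $q^kY_i$.

Let $\Ec^-$ be the ring of entire series in the variables other than $X_1,Y_1$. We claim that
$$
0\longrightarrow\Ec\xrightarrow{\ e_1-1\ }\Ec\longrightarrow\prod_{k\in\ZZ}\Ec^-\longrightarrow0
$$
is exact, where the second map sends $\sum_kf_k(Y_1)X_1^k$ to $(f_k(q^{-k}))_k$. Injectivity is clear. If $f_k(q^{-k})=0$, then $f_k/(q^kY_1-1)$ is entire. At each radius its Gauss valuation is at least that of $f_k$, since $q^kY_1-1$ has valuation at most $0$. This gives exactness in the middle. A family $(\alpha_k)$ is the image of $\sum_k\alpha_k(q^kY_1)^{k\nu_k}X_1^k$, which is entire if the integers $\nu_k\geq0$ grow fast enough. This proves the claim.

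By induction, $H^i(W,\Ec)=0$ for $i<n$, and $H^n(W,\Ec)=\prod_{b\in\Lambda}R$. The group $V/W$ permutes these factors transitively. So $H^i(V,\Ec)=0$ for $i<n$, and $H^n(V,\Ec)=H^n(W,\Ec)^{V/W}$ injects into the factor $b=0$. Projection to that factor is the functional $\sum f_\ell X^\ell\mapsto\sum_{\ell\in W}f_\ell$, which extends to a $W$-invariant functional on $\Ec'$. This proves the injectivity.

On the summand of $\Ec'$ where the degree in $X_i$ is nonzero, $e_i-1$ is inverted by a geometric series. So $\Ec'$ has the same cohomology as its summand $b=0$. On that summand, the $Y_i-1$ form a regular sequence.
\end{proof}

\begin{lemma}\label{lem:unif}
Tate uniformization gives a morphism $\Spec\Ec\to A$ which is $V$-invariant and $\Gamma$-equivariant. The pullback of $\Lc$ has a $\Gamma$-invariant trivialization in which $V$ acts by \eqref{eq:star}. Its completion at the origin is a theta trivialization $\tau$.
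\end{lemma}
\begin{proof}
In one variable, let
$$
\vartheta(X)=(X-1)\prod_{k\geq1}\frac{(1-q^kX)(1-q^kX^{-1})}{(1-q^k)^2}\,,\qquad\vartheta(qX)=-X^{-1}\vartheta(X)\,.
$$
Evaluation at the points $q^k$ identifies the entire series modulo $\vartheta$ with $\prod_kR$. Injectivity follows by division on each annulus. For surjectivity, use the series $\sum_k\alpha_k(q^k/X)^{k\nu_k}\vartheta(X)/(X-q^k)$, with $\nu_k$ growing fast.

Let $\mathsf x,\mathsf y$ be Tate's Weierstrass coordinates \cite[\S V.3]{Sil}. The entire series $\vartheta^2\mathsf x$ and $\vartheta^3\mathsf y$ take unit values at each $q^k$, so they are units modulo $\vartheta$. Thus $[\vartheta^3\mathsf x:\vartheta^3\mathsf y:\vartheta^3]$ defines a morphism of schemes to $E$, under which the origin pulls back to $\vartheta=0$. Doing this in each variable gives $\Spec\Ec\to A$. The invariance and equivariance hold on the Zariski dense set of points of the torus over $\QQ((q))$, by Tate's theorem. They hold everywhere because $\Ec$ is a domain.

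The section $\vartheta(X)\vartheta(Y)/\vartheta(XY)$ trivializes the pullback of $\Pc$. For any quadratic lattice, products of these sections trivialize the pullback of $\Lc_{Q'}$, with value $1$ at the origin and with the factor of automorphy \eqref{eq:star}. These two properties determine the trivialization, since a periodic entire series is constant. So the trivializations are compatible with all maps of lattices. Applying this to the elements of $\Gamma$, to $W\subset V$, and to the maps $m\gamma$ and $m$ of \S\ref{s:class} gives the remaining assertions.
\end{proof}

\subsection{The Fourier expansion}\label{s:fourier}
In this section, we prove Proposition \ref{prop:tate}. By \eqref{eq:slant}, it suffices to show that $\Theta^+(E,dX/X,\tau)=\Theta^+$.

In $\Ec'$, the series $\vartheta(Y_i)$ is $Y_i-1$ times a unit. So the preimage of $A_W$ in $\Spec\Ec'$ is cut out by the regular sequence $Y_1-1,\dots,Y_n-1$. We write $\af$ for the ideal that it generates, both in $\Ec'$ and in $\ZZ[W]$. Lemma \ref{lem:unif} gives a commutative diagram of complexes of $P$-modules:
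$$
\begin{tikzcd}[column sep=small]
\RG(A,\Lc)\arrow[r]&\RG(V,\Ec)\arrow[r]&\RG(W,\Ec')&\RG(W,\ZZ{[W]})\arrow[l]\\
\RG_{A_W}(A,\Lc)\arrow[u]\arrow[rr]\arrow[drr]&&\RG(W,\RG_\af\Ec')\arrow[u]\arrow[d]&\RG(W,\RG_\af\ZZ{[W]})\arrow[l]\arrow[u]\arrow[d]\\
&&\RG_\af(\Lhat)&\RG_\af(R{[[v]]})\arrow[l,"\tau"']
\end{tikzcd}
$$
The upward maps forget supports. The two downward vertical maps project to $0$-cochains and expand at the origin.

No term has cohomology below degree $n$, by Lemma \ref{lem:entire} and the regularity of the sequence. In $H^n(W,\RG_\af\Ec')=H^n_\af(\Ec')^W$, the image of $\xi$ is $1/\prod_i(Y_i-1)$. The same fraction generates $H^n_\af(\ZZ[W])^W$, and it maps to $1/(v_1\cdots v_n)$ in the bottom row. So we have a diagram of pointed complexes.

The upward map on the right is a quasi-isomorphism, because a module on which some $e_i-1$ is invertible has no $W$-cohomology. Hence the top right term is pointed by a generator of $H^n(W,\ZZ[W])\cong\ZZ$. The first arrow of the top row is $\Gamma$-equivariant, and $T$ acts trivially on the right column. By Lemma \ref{lem:pointed}, $\Theta^+(E,dX/X,\tau)$ is therefore glued from
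\begin{equation}\label{eq:cospan}
\RG(V,\Ec)\longrightarrow\RG(W,\Ec')\longleftarrow\RG(W,\ZZ[W])
\end{equation}
on $U_0$, $U_1$ and $U_\infty$.

We now write down cocycles for \eqref{eq:cospan}. Let $\varphi$ be a singular cochain on the flat bundle $V_\RR$. For a simplex $\delta$ of the universal cover of the base and $m_0,\dots,m_k\in V$, put
$$
I(\varphi)(\delta)(m_0,\dots,m_k)=\sum_{\ell\in V}\varphi\big(\delta\times[\ell-m_0,\dots,\ell-m_k]\big)\,q^{Q(\ell)}X^\ell\,.
$$
Here the brackets denote an affine simplex, and $\times$ is the Eilenberg--Zilber product. By \eqref{eq:star}, this is a homogeneous cochain in the $m_i$, with values in formal series. The map $I$ commutes with the differentials. If all $m_i$ lie in $W$, it involves only the restriction of $\varphi$ to $V+W_\RR$.

Take $c$ and $c_\infty$ as in \S\ref{s:thom}. Since $c$ is supported on $V^+$, each $\ell$ occurring in a value of $I(c)$ is at bounded distance from a compact family of positive definite subspaces. So $Q(\ell)$ grows quadratically in $|\ell|$, and $I(c)$ takes values in $\Ec$. The cocycle $I(c_\infty)$, for which the sum runs over $W$, takes values in $\ZZ[W]$. It represents a generator of $H^n(W,\ZZ[W])=H^n_c(W_\RR,\ZZ)$. We choose the orientation in \S\ref{s:class} so that this generator is $\xi$.

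Over $U_1$, write $V+W_\RR=W_\RR\sqcup W^\circ$. The restriction of $c$ to $W_\RR$ is $c_\infty$. Let $c^\circ$ be its restriction to $W^\circ$. By \eqref{eq:Vplus}, $c^\circ$ is supported on the closed set $\Sigma\subset W^\circ$ whose fiber over $(x+iy,Z)$ is
$$
\{(xb+y'J_Zb,\,b):b\in\Lambda\smallsetminus\{0\},\ y'\geq y\}\,.
$$
The pair $(W^\circ,W^\circ\smallsetminus\Sigma)$ is a bundle over a covering space of $U_1$, with fiber $(\RR^n,\RR^n\smallsetminus\text{a closed ray})$. Its cohomology vanishes. So $c^\circ=dh$ for an integral cochain $h$ supported on $\Sigma$.

If $\ell=(a,b)$ occurs in a given value of $I(h)$, then $b\neq0$, and for some $y'\geq y_0$ we have
$$
Q(\ell)\geq\kappa^{-1}y'|b|^2-\kappa|b|\,,\qquad|a|\leq\kappa y'|b|\,,
$$
with $\kappa>0$ independent of $\ell$. An upper bound on $Q(\ell)-\rho|b|$ thus bounds $b$, then $y'$, and then $a$. So $I(h)$ takes values in $\Ec'$, and
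$$
I(c)-I(c_\infty)=dI(h)\quad\text{in } C^n(U_1,\RG(W,\Ec'))\,.
$$
The injectivity in Lemma \ref{lem:entire} now shows that $I(c)$ represents $\xi\in H^n(V,\Ec)$.

The map $\eps$ takes $k=0$, $m_0=0$ and $X=1$. Hence $\Theta^+(E,dX/X,\tau)$ is glued from the cocycles
$$
\sum_{\ell\in V}q^{Q(\ell)}\,\ell^*c\ \text{ on }U_0\,,\qquad0^*c_\infty\ \text{ on }U_\infty\,,
$$
whose difference on $U_1$ is the coboundary of the gluing cochain $\sum_{\ell\notin W}q^{Q(\ell)}\,\ell^*h$.

Fix $d\in\ZZ$, and take $y_0>d/\mu$. By \eqref{eq:systole}, we have $Q>d$ on $\Sigma$, so the gluing cochain does not contribute to the coefficient of $q^d$. For $d<0$ that coefficient is zero. For $d=0$ only $\ell=0$ contributes, and we get the Euler class of $\FF$. For $d>0$ we get \eqref{eq:cocycle}, extended by zero. This proves Proposition \ref{prop:tate}. \qed

\subsection{The sigma function}\label{s:sigma}
In this section, we prove Proposition \ref{prop:quasi}. Let $p\geq5$, and consider the graded subrings
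$$
M=\bigoplus_kM_k=\kk[E_4,E_6]\,,\qquad\Mt=\bigoplus_k\Mt_k\,,\qquad M^!=M[\Delta^{-1}]
$$
of $\kk((q))$. They satisfy $M^!\cap\Mt=M$. The Tate curve is the base change of the universal curve
$$
\mathsf y^2=\mathsf x^3-\frac{E_4}{48}\mathsf x+\frac{E_6}{864}\,,\qquad\omega=\frac{d\mathsf x}{2\mathsf y}\,,
$$
over $M^!$. In the parameter $u=-\mathsf x/\mathsf y$, the formal group law $\oplus$ is defined over $M$. Its logarithm is $L(u)=\sum_k\alpha_ku^{k+1}/(k+1)$, with $\alpha_k\in M_k$. The multiplicative coordinate on the Tate curve is $X=e^{L(u)}\in\kk[[q]][[u]]$. We use the classical Taylor expansion of the theta function (see \cite[\S3]{Zag}):
\begin{equation}\label{eq:sigma}
\sigma(u):=X^{-1/2}\vartheta(X)=L(u)\exp\Big(\sum_{k\geq2\text{ even}}\frac{B_k}{k\cdot k!}\,E_k\,L(u)^k\Big)\,.
\end{equation}
The first expression has coefficients in $\kk[[q]]$. The second shows that the coefficient of $u^{k+1}$ is quasimodular of weight $k$. So that coefficient lies in $\Mt_k$.

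\subsubsection*{Quasimodularity}
The trivialization of Lemma \ref{lem:unif} is
$$
\tau=\prod_{i=1}^n\frac{\sigma(u_i)\sigma(v_i)}{\sigma(u_i\oplus v_i)}=\phi\,\tau_0\,,\qquad\tau_0=\prod_{i=1}^n\frac{u_iv_i}{u_i\oplus v_i}\,,
$$
where $\phi\in\Mt[[u,v]]$ is a unit whose coefficients of degree $k$ have weight $k$. Thus $\tau$ is a theta trivialization over $\Mt[\Delta^{-1}]$. The class $\Theta(E,\omega,\tau)\in H\otimes\Mt[\Delta^{-1}]$ is homogeneous of weight $n$, and its $q$-expansion is $24\,\Theta_{\NL}$.

For $\gamma\in\Gamma$, the series $\gamma(\tau_0)/\tau_0=\phi/\gamma(\phi)$ has coefficients in $M^!\cap\Mt=M$. So $\Lhat_M=M[[u,v]]\,\tau_0$ is stable under $\Gamma$. The gluing in \S\ref{s:class} therefore involves three objects:
$$
[\RG(A,\Lc)]\in\Hc(U_0,M^!)\,,\quad[\RG_\af(\Lhat_M)]\in\Hc(U_1,M)\,,\quad[\RG_\af(M[[v]])]\in\Hc(U_\infty,M)\,.
$$
The isomorphism between the first two is defined over $M^!$. The isomorphism between the last two is defined over $\Mt$; let $\eta\in C^{n-1}(U_1,\Mt)$ represent it. All these data take values in the group $M^!+\Mt$. Gluing there, taking the slant product with $[C]$, and keeping the component of weight $n$, we obtain
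$$
\Theta'\in H\otimes(M_n^!+\Mt_n)
$$
with $q$-expansion $24\,\Theta_{\NL}$. This is the first assertion of the proposition.

Modulo $M^!$, only $\eta$ survives. It gives a class $[\eta]\in H^{n-1}(U_1,\Mt/M)$, which is independent of the cocycles chosen over $M$. If the component of weight $n$ of $[\eta]$ vanishes at each cusp, then $\Theta'$ comes from $H\otimes M_n^!$. All of this remains true when $\Mt$ is replaced by a graded subring which contains $M$ and the coefficients of $\sigma$.

\subsubsection*{The prime $p=n-1$}
Define a graded subring $M'\subset M\otimes\QQ$ by
$$
M'_k=M_k\ \ (k<p-1)\,,\qquad M'_{p-1}=M_{p-1}+\kk\,\frac{E_{p-1}}p\,,\qquad M'_k=M_k\otimes\QQ\ \ (k>p-1)\,.
$$
Let $\Mt'$ be the graded ring which equals $M'[E_2]$ in weights at most $n$, and $\Mt\otimes\QQ$ in higher weights.

The form $\alpha_{p-1}$ reduces to the Hasse invariant, so $\alpha_{p-1}\equiv E_{p-1}\pmod p$; see \cite[\S\S2.0--2.1]{Katz}. Hence $L$ has coefficients in $M'$. The number $B_k$ is $p$-integral for $k<p-1$, and so is $pB_{p-1}$. By \eqref{eq:sigma}, the series $\sigma\exp(-E_2L^2/24)$ therefore has coefficients in $M'$. Since $n/2<p$, it follows that $\sigma$ has coefficients in $\Mt^\circ:=\Mt\cap\Mt'$.

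The natural map
\begin{equation}\label{eq:bijection}
(\Mt^\circ/M)_n\longrightarrow(\Mt'/M')_n
\end{equation}
is injective, because $\Mt\cap(M\otimes\QQ)=M$. Its target is spanned by the modules $E_2^kM_{n-2k}$ and the element $E_2E_{p-1}/p$. The congruences $E_{p-1}\equiv1$ and $E_{p+1}\equiv E_2$ modulo $p$ show that $(E_2E_{p-1}-E_{p+1})/p$ lies in $\Mt^\circ$. So \eqref{eq:bijection} is bijective, and it suffices to show that $[\eta]$ has no component of weight $n$ in $H^{n-1}(U_1,\Mt'/M')$. For this we may choose our cocycles over $M'$.

Over $M'$, use the coordinates $u_i'=L(u_i)$ and $v_i'=L(v_i)$. In these coordinates $\Gamma$ acts linearly, and it fixes $\mathsf Q=\sum_iu_i'v_i'$. By \eqref{eq:sigma},
$$
\tau=\exp(-E_2\mathsf Q/12)\,\tau'=(1+\mathsf Q\psi)\,\tau'\,.
$$
Here $\tau'$ is an invariant generator defined over $M'$, and $\psi\in\Mt'[[u',v']]$ is invariant with $\psi(0)=-E_2/12$. Identify $\Lhat_{M'}$ with $M'[[u',v']]$ by means of $\tau'$.

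Choose a cocycle on $U_\infty$ for the pointed complex $\RG_\af(\ZZ[[v']])$, and let $z$ be its image in $C^n(U_1,\RG_\af(\ZZ[[u',v']]))$. Since $\mathsf Q\in\af$ kills $\xi$, we can write $\mathsf Qz=dh$ over $\ZZ$. The cochain $\eps(h)$ is a cocycle, because $\mathsf Q(0)=0$. The isomorphism $\eta$ compares $z$ with
$$
(1+\mathsf Q\psi)z=z+d(\psi h)\,.
$$
So, up to sign, $[\eta]$ is $E_2/12$ times the integral class $[\eps(h)]$. This has weight $2<n$, which finishes the proof of Proposition \ref{prop:quasi}. \qed

\section{Abelian varieties with automorphisms}\label{sec:finite}

\begin{proof}[Proof of Theorem \ref{thm:failure}]
Put $m=p^j$ and $K=(\ZZ/p)^j$. By assumption, $k=2(g-m)/(p-1)$ is a nonnegative integer. Let $E_0$ be an elliptic curve. Let $J$ be the Jacobian of $y^2=x^p+1$, which has dimension $(p-1)/2$, and let $K$ act on it through a surjection onto the $p$-th roots of unity. Consider
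$$
A_0=E_0^{\,m}\times J^k
$$
with its product principal polarization, where $K$ permutes the copies of $E_0$ simply transitively. The identity component of the fixed locus is the diagonal $E_0$, on which the polarization has degree $m$. We have $\Lie A_0=\mathbb C\oplus N$, where $N$ is a sum of $g-1$ nontrivial characters of $K$. The Euler class $e(N)\in H^{2g-2}(K,\ZZ/p)$ is a product of nonzero linear forms in a polynomial subring, so it is nonzero. We claim that
\begin{equation}\label{eq:restriction}
24\,\Theta_{\NL}\big|_K=-e(N)\,E_2(q^m)\quad\text{in } H^{2g-2}(K,\ZZ/p)[[q]]\,.
\end{equation}

The constant term is $(-1)^g\lambda_{g-1}=-c_{g-1}(\Lie A_0)=-e(N)$. For $d>0$ we use \eqref{eq:cocycle} and \eqref{eq:slant}. Over the point $A_0$, the zeros of the sections $s_\ell$ with $Q(\ell)=d$ form a finite set modulo $\Gamma(3)$. It is the set of pairs consisting of a point $E$ of $C^\circ$ and a homomorphism $f:E\to A_0$ of degree $d$. The coefficient of $q^d$ is thus a sum over the $K$-orbits of such pairs, and each term is a corestriction from a stabilizer.

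Corestriction from a proper subgroup of $K$ vanishes modulo $p$. Indeed, restriction to the subgroup is surjective, and restriction followed by corestriction is multiplication by the index. So only the fixed pairs contribute. A level $3$ structure has no automorphisms, so a pair is fixed exactly when $f$ is an isogeny of degree $d/m$ onto the diagonal $E_0$. There are $24\sigma_1(d/m)$ such pairs, where $\sigma_1$ is the sum of divisors, taken to be $0$ if $m\nmid d$.

At a fixed pair, $s_\ell$ takes values in the invariant line of $\FF$. It has a simple zero, being a nonconstant affine function of $z$. The pullback of the Thom class is therefore the class of a point times $e(N)$. Since $E_2=1-24\sum_d\sigma_1(d)q^d$, this proves \eqref{eq:restriction}.

If $\Theta_{\NL}$ were modular at $p$, then $E_2(q^m)$ would be congruent modulo $p$ to some $F\in\Mod_{2g}$. Now $E_2(q^m)\equiv E_{p+1}^m$ and $E_{p-1}\equiv1$. Comparing forms of the same weight, we would obtain
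$$
E_{p+1}^m=F\,E_{p-1}^{\,i}\quad\text{in }(\ZZ/p)[E_4,E_6]\,,\qquad i=\frac{m(p+1)-2g}{p-1}>0\,.
$$
But $E_{p-1}$ and $E_{p+1}$ are coprime in this polynomial ring \cite[\S3]{SwD}, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
If $p\nmid N_g$, apply Theorem \ref{thm:main}(a). If $p\mid N_g$, apply Theorem \ref{thm:failure} with $j=1$. The smallest $g$ with $p\mid N_g$ is $g=p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:low}]
The Fourier coefficients of a modular form of weight $4,6,8,10,14$ satisfy $a_1=240a_0$, $-504a_0$, $480a_0$, $-264a_0$, $-24a_0$, respectively. In weight $12$ they satisfy $a_2+24a_1=196560\,a_0$. Since $N_g=6$ for $g=2,3,4,6$, Theorem \ref{thm:main}(a) gives the four identities.

We have $N_5=30$, $w_5=480$, $N_7=210$ and $w_7=2^4\cdot3^2\cdot5\cdot7\cdot13$. By parts (a) and (c) of Theorem \ref{thm:main}, the two remaining classes are killed by $5$ and by $35$, respectively. Finally, apply \eqref{eq:restriction} with $j=1$ and $(g,p)=(5,5)$, $(7,5)$, $(7,7)$. In each case $[\NL_{g,1}]$ restricts to zero on $K$, while $\lambda_{g-1}$ does not. So the orders are exactly $5$ and $35$.
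\end{proof}

\end{document}
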